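\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Locally discrete dynamics for the sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We consider the monodromy group of the sixth Painlev\'e equation acting on an affine cubic surface. We find an open set of complex parameters for which the action is locally discrete everywhere, answering a question of Rebelo and Roeder in the negative. We also show that saddle points are dense in the Julia set unless they are all real.
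\end{abstract}

\maketitle

\section{Introduction}

The non-linear monodromy of the sixth Painlev\'e equation is described by a group of automorphisms of the cubic surface $S\subset\C^3$ with equation
\[x^2+y^2+z^2+xyz=Ax+By+Cz+D,\]
where $A,B,C,D$ are complex parameters \cite{CL,DM}. Up to index two this is the group $\Gamma=\Z_2*\Z_2*\Z_2$, whose generators act by the involution
\[s_x(x,y,z)=(A-yz-x,\,y,\,z)\]
and its analogues $s_y$ and $s_z$. The same system describes the action of the mapping class group on the character varieties of the four-holed sphere and, when $A=B=C=0$, of the one-holed torus. Our subject is the chaotic part of this action, and mainly the question of whether elements of $\Gamma$ can come arbitrarily close to the identity on an open subset of $S$.

Two aspects of the action have been studied for a long time. One is the dynamics on the real points \cite{Go}. The other is the domain of discontinuity discovered by Bowditch \cite{Bo}, and extended to other parameters in \cite{MPT,TWZ}. The complex dynamics outside this domain was taken up by Rebelo and Roeder \cite{RR1}. Using an argument with iterated commutators which goes back to Ghys \cite{Gh}, they produced elements tending to the identity on an open set, for all parameters near the Markoff parameter $(0,0,0,0)$ or near those of Dubrovin and Mazzocco. They showed that no such elements exist at the Picard parameter $(0,0,0,4)$, where the action is a quotient of a monomial one, and asked whether this is the only exception \cite[Question 6]{RR2}.

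We shall see that it is not, and that the exceptions fill an open subset of $\C^4$. The reason is a form of uniform hyperbolicity. For a single element of $\Gamma$, and suitable real parameters, hyperbolicity was proved by Casdagli \cite{Cas}, Damanik and Gorodetski \cite{DG} and Cantat \cite{Can}. Such a result survives a complex perturbation of the parameters, but by an amount which depends on the element. Here we need one estimate for the whole group, and the difficulty lies in the high powers of Dehn twists.

We have not been able to determine all parameters for which the action is locally discrete. What we do prove is set out in the next three subsections.

\subsection{}
The action of $\Gamma$ is \emph{locally discrete} on a non-empty open set $V\subset S$ if no sequence of elements acting non-trivially converges to the identity uniformly on compact subsets of $V$. For $\epsilon>0$ let $\PP(\epsilon)\subset\C^4$ be the set of parameters such that
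\[|A|,|B|,|C|\leq 1,\qquad |D|\geq 1/\epsilon,\]
and such that the six numbers
\[(A\pm B)^2/D,\qquad (B\pm C)^2/D,\qquad (C\pm A)^2/D\]
lie in the closed sector $\{\zeta\in\C:|\Im \zeta|\leq\epsilon\Re \zeta\}$. This set has non-empty interior. For example, it contains a neighbourhood of $(\frac18,\frac14,\frac12,D)$ for every real $D>1/\epsilon$.

\begin{thm}
\label{one}
There is an $\epsilon>0$ with the following property. Suppose that $(A,B,C,D)\in\PP(\epsilon)$, or that $A=B=C=0$ and $|D|\geq 10^4$. Then $\Gamma$ is locally discrete on every non-empty open subset of $S$.
\end{thm}

\subsection{}
One can realise $\Gamma$ as the group generated by the reflections in the sides of an ideal triangle in the hyperbolic plane. Its elements then index the triangles of the Farey tessellation. We attach the functions $x\circ g$, $y\circ g$, $z\circ g$ to the vertices of the triangle indexed by $g$, whose neighbours are indexed by $s_xg$, $s_yg$, $s_zg$. In this way every vertex of the Farey graph carries a regular function on $S$, and we use the same letter for the vertex and the function. The group acts on the vertices by $f\mapsto f\circ g$.

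Write $F$ for the difference of the two sides of the equation of $S$. The formula
\[\{f,f'\}=\det(\nabla f,\nabla f',\nabla F)\]
defines a Poisson bracket on $S$, which $\Gamma$ preserves up to sign. Call a vertex $f$ \emph{small} at a point $p\in S$ if $|f(p)|<3$. Theorem \ref{one} rests on the fact that the level curves of small vertices are uniformly transverse.

\begin{thm}
\label{two}
Let the parameters be as in Theorem \ref{one}. If two vertices $f$ and $f'$ are small at $p$, and are at distance $d\geq1$ in the Farey graph, then
\[|\{f,f'\}(p)|\geq 2^{d-1}|D|^{1/2}.\]
\end{thm}

A \emph{saddle} is a smooth point of $S$ which is fixed by some $g\in\Gamma$ whose derivative there has an eigenvalue of modulus greater than one. An element of $\Gamma$ is \emph{hyperbolic} if it has positive translation length in the hyperbolic plane.

\begin{cor}
\label{hyp}
For the parameters of Theorem \ref{one}, every fixed point of a hyperbolic element $g\in\Gamma$ is a saddle for $g$.
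\end{cor}

\subsection{}
Now let the parameters be arbitrary. The Fatou set is the largest open subset of $S$ on which $\Gamma$ is a normal family, convergence to infinity being allowed. Its complement is the Julia set $J$, which contains every saddle. Rebelo and Roeder proved that points fixed by an element whose derivative is a shear are dense in $J$, and that saddles are not dense at the Picard parameter \cite[Theorems B and D]{RR1}. They asked for which parameters, if any, saddles are dense in $J$. The case of the Markoff parameter is \cite[Question 4]{RR2}. It turns out that reality is the only obstruction.

\begin{thm}
\label{three}
Exactly one of the following holds.
\begin{itemize}
\item[(a)] The saddles are dense in $J$.
\item[(b)] The parameters are real and every saddle lies in $\R^3$.
\end{itemize}
When $A=B=C=0$, case {\rm (b)} occurs precisely if $D\in[4,\infty)$.
\end{thm}

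In particular saddles are dense for the Markoff parameter and for all non-real parameters. We do not have an explicit description of case (b) for general real $A,B,C$.

\section{Local discreteness}

This section contains the proofs of Theorems \ref{one} and \ref{two} and of Corollary \ref{hyp}. We first compute the bracket of two vertices with a common neighbour. We then bound it from below, and propagate the bound along paths of small vertices.

\subsection{The neighbours of a vertex}
\label{nbrs}

The surface $S$ is irreducible and has finitely many singular points. Applying an element of $\Gamma$, and permuting the co-ordinates together with $A,B,C$, we can move any triangle, with any ordering of its vertices, to $(x,y,z)$. These operations preserve the hypotheses of Theorem \ref{one}, and the bracket up to sign. So it is enough to study the vertex $x$.

Label its neighbours in order as $y_k$ for $k\in\Z$, with $y_0=y$ and $y_1=z$. Put $B_k=B$ for $k$ even and $B_k=C$ for $k$ odd. For a sequence $v_k$ write
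\[\mathcal L v_k=v_{k+1}+xv_k+v_{k-1}.\]
The formulae for the involutions say that $\mathcal Ly_k=B_{k+1}$. It follows that the sequences
\begin{align*}
h_k&=y_{k+1}-y_{k-1}=2y_{k+1}+xy_k-B_{k+1},\\
N_k&=h_{k+1}-h_{k-1}=(x^2-4)y_k-xB_{k+1}+2B_k
\end{align*}
are annihilated by $\mathcal L$. So is $\{x,y_k\}$, and comparing the terms $k=0,1$ gives $\{x,y_k\}=h_k$. The equation of $S$ can be written in either of the forms
\begin{gather}
\label{disc}
h_k^2=(xy_k-B_{k+1})^2-4(x^2+y_k^2-Ax-B_ky_k-D),\\
\label{conic}
N_k^2-(x^2-4)h_k^2=4P(x),
\end{gather}
where
\[P(x)=(x^2-4)(x^2-Ax-D)+B^2+C^2-xBC.\]

Write $x=-\mu-\mu^{-1}$ and $\sigma=\mu-\mu^{-1}$, so that $\sigma^2=x^2-4$. The sequences
\[T_k=\tfrac12(\mu^k+\mu^{-k}),\qquad U_k=(\mu^k-\mu^{-k})/\sigma\]
consist of polynomials in $x$ and are annihilated by $\mathcal L$. When $\sigma\neq0$ there are numbers $a,b$ such that
\begin{equation}
\label{ab}
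h_k=a\mu^k+b\mu^{-k},\qquad N_k=\sigma(a\mu^k-b\mu^{-k}),\qquad P(x)=-\sigma^2ab.
\end{equation}
From this one reads off the identities
\begin{equation}
\label{wr}
h_k=T_kh_0+\tfrac12U_kN_0,\qquad h_kN_0-h_0N_k=2P(x)U_k.
\end{equation}

\begin{lemma}
\label{formula}
Put $u_n=\{y_0,y_n\}$ and $R_k=2xy_k-B_{k+1}$. Then for $n\geq1$ one has
\begin{gather}
\label{duh}
u_n=(2x+yz-A)\,U_n+h_0\sum_{k=1}^{n-1}U_{n-k}\,y_k,\\
\label{main}
(x^2-4)\,u_n=nh_0h_n+P'(x)\,U_n+h_0R_n-h_nR_0.
\end{gather}
\end{lemma}

\begin{proof}
Taking the bracket of $y_0$ with the relation $\mathcal Ly_k=B_{k+1}$ gives $\mathcal Lu_k=h_0y_k$. Since $u_0=0$ and $u_1=2x+yz-A$, we obtain \eqref{duh}. Next,
\[\mathcal L(kh_k)=N_k,\qquad \mathcal LR_k=xB_{k+1}-2B_k.\]
Hence $\mathcal L$ takes each side of \eqref{main} to $(x^2-4)h_0y_n$. Both sides vanish when $n=0$, so it remains to check the case $n=1$. Substituting $h_0=2z+xy-C$ and $h_1=B-xz-2y$ one finds
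\begin{multline*}
(x^2-4)u_1-h_0(h_1+R_1)+h_1R_0\\
=(x^2-4)(2x-A)-2x(y^2+z^2+xyz-By-Cz)-BC,
\end{multline*}
and on $S$ this equals $P'(x)$.
\end{proof}

\subsection{The basic estimate}

Put $r=|D|^{1/2}$, and suppose that $|A|,|B|,|C|\leq1$. If $x$ and $y_k$ are small then \eqref{disc} gives $h_k^2=4D+O(1)$. Thus, once $\epsilon$ is small enough, the parameters of Theorem \ref{one} satisfy
\begin{equation}
\label{adj}
r\leq|\{f,f'\}(p)|\leq 3r
\end{equation}
whenever $f$ and $f'$ are adjacent vertices which are small at $p$. The bracket across two edges is considerably larger.

\begin{prop}
\label{est}
If $\epsilon$ is small enough then the following holds for the parameters of Theorem \ref{one}. For every $n\geq1$, and every point at which $x$, $y_0$ and $y_n$ are small, one has $|u_n|\geq9r$.
\end{prop}

\begin{proof}
By continuity we need only consider points with $x\neq\pm2$.

Suppose first that $A=B=C=0$ and $r\geq100$. Then $|h_k^2-4D|<153$ for $k=0,n$, so that $1.99r<|h_k|<2.01r$. The second identity of \eqref{wr} reduces to
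\[2(x^2-D)U_n=h_ny_0-h_0y_n,\]
whence $|U_n|\leq6.04/r$. Also $|P'(x)|\leq6.02r^2$ and $|R_0|,|R_n|\leq18$. So \eqref{main} gives
\[13|u_n|\geq3.96r^2-37r-73r\geq286r,\]
which is enough.

Now suppose that the statement fails on $\PP(\epsilon)$ for every $\epsilon$. Take a sequence of counterexamples with $\epsilon\to0$. The parameters, the point and the integer $n$ all vary along this sequence, and we pass to subsequences without comment. Write $h=h_0$. Then
\[h\to\infty,\qquad u_n=O(h),\qquad h_n/h\to\eta=\pm1,\]
and $N_0,N_n,R_0,R_n$ are bounded. Since $P'(x)=-\frac12xh^2+O(1)$, dividing \eqref{main} by $nh^2$ gives
\begin{equation}
\label{lim}
\big(\tfrac12x+o(1)\big)\,U_n/n\longrightarrow\eta.
\end{equation}
In particular $U_n$ is bounded away from zero. By \eqref{wr} we then have $P(x)=O(h)$. But $P(x)=-(x^2-4)D+O(1)$, so $x^2\to4$. Changing the signs of $x,z,A,C$ preserves $\PP(\epsilon)$ and replaces $y_k$ by $(-1)^ky_k$. We can therefore assume that the sequence was chosen with $x\to-2$.

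Write $\mu=e^L$ with $L\to0$, and put $w=nL/2$ and $\beta=B+C$. Then $\sigma=2\sinh L$ and $\sigma U_n=2\sinh2w$. Both $N_0$ and $N_n$ are of the form $2\beta+O(\sigma^2)$, and \eqref{ab} implies
\begin{align}
\label{plus}
\sigma(h_n+h_0)\sinh w&=(N_n-N_0)\cosh w,\\
\label{minus}
\sigma(h_n-h_0)\cosh w&=(N_n+N_0)\sinh w.
\end{align}
Neither $\tanh w$ nor $\coth w$ can be $O(\sigma/h)$ along a subsequence, because this would give $\sinh 2w=O(\sigma/h)$ and so $U_n\to0$. By \eqref{plus} this forces $\eta=-1$. By \eqref{minus} it then forces $\beta/\sigma^2\to\infty$. Thus \eqref{lim} and \eqref{minus} become
\begin{equation}
\label{ww}
\frac{\sinh2w}{2w}\longrightarrow1,\qquad\frac{\tanh w}{w}=-\frac{2h}{n\beta}\,\big(1+o(1)\big).
\end{equation}
The sector condition on $\beta^2/D$ now shows that the argument of $(\tanh w)/w$ tends to zero modulo $\pi$. There are three cases.

Suppose that $w\to\infty$. Then $\sinh2w\to\infty$, so $|\Re w|\to\infty$ and $\tanh^2w\to1$. Hence the argument of $w$ tends to zero modulo $\pi$. This makes $(\sinh2w)/w$ unbounded, contrary to \eqref{ww}.

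Suppose that $w\to w_0\in\C^*$. Then $\sinh2w_0=2w_0$, and
\[(\tanh w_0)/w_0=1/\cosh^2w_0\]
is real. So $\cosh2w_0$ is real, and hence so is $4w_0^2=\sinh^22w_0$. But the equation $\sinh2w_0=2w_0$ has no non-zero solution on the real or imaginary axis.

Finally suppose that $w\to0$. Then $n\beta=-2h(1+o(1))$, so $n\to\infty$. Uniformly for $0\leq k\leq n$ we have $T_k=1+o(1)$ and $U_k=k(1+o(1))$. Writing $s=k/n$, the first identity of \eqref{wr} gives $h_k=h(1-2s+o(1))$. Since $y_0$ and $y_1$ are $O(h)$, summing the relation $y_{k+1}-y_{k-1}=h_k$ gives
\[y_k=\tfrac12hn\big(s-s^2+o(1)\big).\]
Substituting in \eqref{duh} we obtain
\[u_n=O(hn)+\tfrac12h^2n^3\Big(\int_0^1s(1-s)^2\,ds+o(1)\Big).\]
This contradicts $u_n=O(h)$.
\end{proof}

\subsection{Paths of small vertices}

The next lemma is a version of results of Bowditch \cite{Bo}, which were generalised in \cite{MPT,TWZ}. We include a proof in order to fix the constants.

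\begin{lemma}
\label{conn}
Suppose that $|A|,|B|,|C|\leq1$, and let $p\in S$.
\begin{itemize}
\item[(a)] If no vertex is small at $p$ then $g(p)\to\infty$ as $g$ leaves the finite subsets of $\Gamma$.
\item[(b)] Any two vertices which are small at $p$ are joined by a path of such vertices.
\end{itemize}
\end{lemma}

\begin{proof}
For each triangle let $\Phi$ be the sum of the moduli of its three functions at $p$. Consider a triangle with no small vertex, and two of its neighbours. We can take the three triples of values to be $(x,y,z)$, $(x,y',z)$ and $(x,y,z')$. Then
\[(|y'|-|y|)+(|z'|-|z|)\geq(|x|-2)(|y|+|z|)-2\geq4.\]
So along a path without backtracking in the dual tree, the second difference of $\Phi$ is at least $4$ at every triangle with no small vertex. This proves (a).

If (b) fails, choose two small vertices not joined by a path of small vertices, for which the number $m\geq1$ of Farey edges separating them is least. Let $\Delta_0,\dots,\Delta_m$ be the triangles crossed by the geodesic between them. By minimality no other vertex of these triangles is small. If $m=1$ then the relation $z+z'=C-xy$ gives $6>8$. If $m\geq2$ then
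\[\Phi(\Delta_0)<\Phi(\Delta_1),\qquad\Phi(\Delta_{m-1})>\Phi(\Delta_m),\]
which contradicts the convexity just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Choose a path of distinct small vertices $f=f_0,f_1,\dots,f_m=f'$, so that $m\geq d$, and put $c_j=\{f_0,f_j\}(p)$. The bracket at $p$ is an alternating form of rank at most two, so it satisfies the Pl\"ucker relation
\[\{f_{j-1},f_j\}\,c_{j+1}-\{f_{j-1},f_{j+1}\}\,c_j+\{f_j,f_{j+1}\}\,c_{j-1}=0.\]
The outer coefficients have modulus at most $3r$ by \eqref{adj}. The middle one has modulus at least $9r$, by Proposition \ref{est} applied at the vertex $f_j$. Hence
\[|c_{j+1}|\geq3|c_j|-|c_{j-1}|.\]
Since $c_0=0$ and $|c_1|\geq r$, induction gives $|c_{j+1}|\geq2|c_j|$, and so $|c_m|\geq2^{m-1}r$.
\end{proof}

\subsection{Elements near the identity}

We can now deduce the two dynamical statements.

\begin{proof}[Proof of Theorem \ref{one}]
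Suppose that elements $g_j$ acting non-trivially converge to the identity on $V$. Since $S$ is irreducible, none of them is the identity on $V$, so we can assume that they are distinct. By Lemma \ref{conn}(a) some vertex is small at some point of $V$. After conjugating and permuting co-ordinates we can take this vertex to be $x$. Choose a smooth point $p\in V$ at which $x$ is small, $x\notin[-2,2]$ and $P(x)\neq0$.

For large $j$ the vertex $x\circ g_j$ is small at $p$, and $\{x,x\circ g_j\}(p)\to0$ by Cauchy's estimates. Theorem \ref{two} therefore shows that $g_j$ fixes the vertex $x$ for large $j$. So $y\circ g_j=y_{k_j}$ for some integers $k_j$. An edge has finite stabiliser, and hence $|k_j|\to\infty$. But at $p$ we have $|\mu|\neq1$ and $ab\neq0$ in \eqref{ab}. Thus $N_k$, and with it $y_k$, tends to infinity as $|k|\to\infty$. This contradicts $g_j(p)\to p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
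Let $g(p)=p$. By Lemma \ref{conn}(a) some vertex $f$ is small at $p$, and then so are all the vertices $f\circ g^k$. Take a Farey edge crossing the axis of $g$. Its translates under a suitable power of $g$ have no endpoints in common, and each one separates the Farey graph. So the distance from $f$ to $f\circ g^k$ grows linearly in $k$. By Theorem \ref{two} the numbers $\{f,f\circ g^k\}(p)$ grow exponentially. The bracket vanishes at singular points, so $p$ is smooth, and the derivative of $g$ at $p$ has spectral radius greater than one.
\end{proof}

\section{Density of saddles}

Here we prove Theorem \ref{three}. The parameters are now arbitrary, and $Z\subset J$ denotes the closure of the set of saddles. It is invariant under $\Gamma$.

\subsection{Twists}

We use the standard description of a Dehn twist on its invariant conics \cite{CL,Go}. Call a value of $x$ \emph{regular} if $x\neq\pm2$ and $P(x)\neq0$. By \eqref{conic} the function $t=N_0+\sigma h_0$ identifies the conic over a regular value with $\C^*$, and
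\begin{equation}
\label{coord}
N_0=\tfrac12\big(t+4P(x)/t\big),\qquad\sigma h_0=\tfrac12\big(t-4P(x)/t\big).
\end{equation}
On such a conic both $y$ and $z$ have the form $c_1t+c_0+c_{-1}/t$ with $c_1c_{-1}\neq0$, so they take every complex value. After choosing a local branch of $\mu$ we can use $(x,t)$ as co-ordinates near the conic. The element $\gamma=s_zs_y$ satisfies $y_k\circ\gamma=y_{k+2}$, and so
\[\gamma(x,t)=(x,\mu^2t).\]

One has $|\mu|=1$ precisely when $x\in[-2,2]$. A regular value in $(-2,2)$ will be called \emph{rational} if $\mu$ is a root of unity, and \emph{irrational} otherwise. Both kinds are dense in $[-2,2]$. By symmetry all this applies to any vertex in place of $x$.

\begin{lemma}
\label{pair}
If two vertices $f$ and $f'$ take values in $(-2,2)$ at $p$, and $\{f,f'\}(p)\neq0$, then $p\in Z$.
\end{lemma}

\begin{proof}
The functions $f$ and $f'$ are local co-ordinates at $p$, so we can assume that both values are rational. A power of the twist about $f$ then fixes the conic through $p$ pointwise. As observed in \cite{RR1} its derivative at $p$ is a non-trivial shear, because $d\mu/dx\neq0$. Its fixed line is $\ker df$. The same holds for $f'$. The two lines are different, so the product of the $k$th powers of the two shears has trace $2+ck^2$ with $c\neq0$. Taking $k$ large shows that $p$ is a saddle.
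\end{proof}

\begin{lemma}
\label{fill}
Suppose that points $p_j\in Z$ converge to $p$, and that for some vertex $f$ the value $f(p)$ is irrational while $f(p_j)\notin\R$ for all $j$. Then $Z=J$.
\end{lemma}

\begin{proof}
We can take $f=x$. The values $\mu_j$ at $p_j$ tend to the value $\mu$ at $p$, and $|\mu_j|\neq1$. Given $\rho>0$ we can therefore choose integers $k_j$ with $|\mu_j|^{2k_j}\to\rho$. The points $\gamma^{k_j}(p_j)$ accumulate at a point of the conic through $p$ with $|t|=\rho|t(p)|$. The $\gamma$-orbit of this point is dense in its circle. Thus $Z$ contains the whole conic.

The function $y$ is open and surjective on this conic. So the argument just given applies at every irrational value of $y$. Since $y\colon S\to\C$ is open, $Z$ contains all points with $y\in[-2,2]$. The same then follows for $z$ and for $x$, and by invariance for every vertex. Hence on $S\setminus Z$ all co-ordinates of all elements of $\Gamma$ omit the interval $[-2,2]$. As in \cite{RR2}, Montel's theorem now shows that $S\setminus Z$ lies in the Fatou set.
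\end{proof}

\subsection{Real saddles}

Call a point $p$ \emph{special} if there are vertices $f$ and $f'$ with irrational values at $p$ and $\{f,f'\}(p)\neq0$.

\begin{prop}
\label{real}
If $Z\neq J$ then the parameters are real and every special point lies in $\R^3$.
\end{prop}

\begin{proof}
Let $p$ be special for the pair $(x,f')$. By Lemma \ref{pair} we have $p\in Z$. So $Z$ contains the closure of the $\gamma$-orbit of $p$, which is the circle $|t|=|t(p)|$ in its conic. By Lemma \ref{fill} the function $f'$ is real on this circle near $p$. By analyticity it is real on the whole circle.

First take $f'=y$. By \eqref{disc} there are special points for the pair $(x,y)$ over every irrational value of $x$. The mean of $y$ over the circle is $(xC-2B)/(x^2-4)$, so $B$ and $C$ are real. By symmetry so is $A$. Now $N_0$ is real on the circle, and hence so is its angular derivative, which is $i\sigma h_0$ by \eqref{coord}. As $\sigma$ is imaginary, $h_0=2z+xy-C$ is real. Thus $p\in\R^3$, and the equation of $S$ shows that $D$ is real.

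In particular each irrational conic has a real point. It then follows from \eqref{coord} that $P(x)>0$, and that the real points of the conic form the circle $|t|^2=4P(x)$.

Now let $f'$ be arbitrary. On the conic through $p$ it is a non-constant Laurent polynomial $\sum c_kt^k$. It is real on a circle $|t|=\rho$ precisely if $c_{-k}=\rho^{2k}\,\overline{c_k}$ for all $k$, and this can happen for only one $\rho$. Since $f'$ is real at real points, $p$ is real. The general case follows on applying an element of $\Gamma$ and permuting co-ordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The rational conics lie in $J$, because the powers of a shear are unbounded. So $J$ is not contained in $\R^3$, and (a) and (b) exclude each other. By Proposition \ref{real}, to show that one of them holds it is enough to prove that every saddle is a limit of special points.

Let $q$ be a saddle for $g$. The derivative of $g$ has determinant $\pm1$, so $q$ has stable and unstable manifolds, and each is an immersed copy of $\C$. Some co-ordinate $f$ is non-constant on the unstable manifold. There it omits at most one value and has countably many critical values. So the unstable manifold meets some irrational conic $Q$ of $f$ transversely. Similarly the stable manifold meets an irrational conic $Q'$ of a co-ordinate $f'$ transversely.

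By the inclination lemma \cite[Chapter 2]{PM}, as $k\to\infty$ the curves $g^{-k}(Q)$ contain discs converging in the $C^1$ topology to the local stable manifold of $q$. Likewise the curves $g^k(Q')$ contain discs converging to the local unstable manifold. These discs meet transversely at points tending to $q$. The intersection points are special for the pair $f\circ g^k$ and $f'\circ g^{-k}$, as required.

Finally suppose that $A=B=C=0$ and that $D$ is real. Then \eqref{disc} reads
\[(2z+xy)^2=(x^2-4)(y^2-4)+4(D-4).\]
If $D<4$, irrational values of $x$ and $y$ close to $2$ give a non-real special point, so (a) holds. For $D=4$ the saddles are real by \cite[Theorem D]{RR1}. For $D>4$ we use Cantat's theorem \cite{Can} that all complex periodic points of hyperbolic elements are real. Any other element of infinite order is conjugate to a power of one of the three basic twists, say $\gamma^k$. Its derivative on $\C^3$ has eigenvalues $1$ and $\mu^{\pm2k}$, so a saddle must have $|\mu|\neq1$. The only such fixed points are $(\pm\sqrt D,0,0)$, and these are real. So (b) holds.
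\end{proof}

\end{document}
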